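\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{parskip}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\C}{\mathcal{C}}

\title{Scattering under a critical Sobolev bound for the defocusing $k$-dispersion generalized Benjamin-Ono equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We consider the $k$-dispersion generalized Benjamin-Ono equations with dispersion $1<\alpha\le2$, a family that contains the generalized Korteweg-de Vries equations. In the defocusing case, for every even $k\ge6$, we prove that any solution which stays bounded in the scaling-critical space $\dot H^{s_k}$ is global and scatters. There is no smallness assumption, and both the mass and the energy may be infinite. The known energy-space scattering theorems for these powers follow. The main tool is a scale-invariant bound for the flux of a solution through a fixed point. It holds for either sign and every $k\ge5$, and it produces a minimal non-scattering solution with $\alpha/2$ additional derivatives.
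\end{abstract}

\section{Introduction}

This paper concerns large solutions of the initial value problem for the $k$-dispersion generalized Benjamin-Ono equations
\begin{equation}\label{eq}
\left\{\begin{array}{l}
u_t+D^\alpha u_x+\mu\,\partial_x(u^{k+1})=0,\quad (t,x)\in\R\times\R,\\
u(0,x)=u_0(x).
\end{array}\right.
\end{equation}
The unknown is real, $D^\alpha$ is the multiplier $|\xi|^\alpha$, $\alpha\in(1,2]$, $\mu=\pm1$, and $k$ is a positive integer. For $\alpha=2$ this is the generalized Korteweg-de Vries (gKdV) equation, and the endpoint $\alpha=1$ is the generalized Benjamin-Ono equation. The equation is called \emph{defocusing} when $\mu=1$ and $k$ is even.

Regular solutions conserve the mass $\int u^2$ and the energy
$$
E(u)=\frac12\int|D^{\alpha/2}u|^2\,dx+\frac{\mu}{k+2}\int u^{k+2}\,dx .
$$
The equation is invariant under translations, under the reflection $u(-t,-x)$, and under the scaling $\lambda^{-\alpha/k}u(t/\lambda^{\alpha+1},x/\lambda)$. The scaling preserves the norm of $\dot H^{s_k}(\R)$, where
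$$
s_k=\frac12-\frac\alpha k .
$$
For $k\ge5$ we have $0<s_k<\alpha/2$, so no known conservation law lies at the critical level.

For $k\ge4$, local well-posedness and small data scattering in $\dot H^{s_k}$ are due to Kenig, Ponce and Vega \cite{KPV93} when $\alpha=2$, and to Campos, Linares and Santos \cite{CLS1} for all $\alpha\in(1,2]$. The latter paper also shows that a large solution scatters if a critical space-time norm is finite.

The large data scattering results of which we are aware are set in spaces controlled by the conservation laws. Dodson \cite{D2}, building on \cite{KKSV}, treated the defocusing mass-critical gKdV equation in $L^2$. Defocusing scattering in the energy space $H^{\alpha/2}$ was proved by Farah, Linares, Pastor and Visciglia \cite{FLPV} for $\alpha=2$, by Kim and Kwon \cite{KK} for $\alpha=1$, and recently by Campos, Linares and Santos \cite{CLS2} for $\alpha\in(1,2]$. All these works rest on Tao's monotonicity formula \cite{Tao}, which compares the centers of mass and of energy. For a general function in $\dot H^{s_k}$, neither center is defined.

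Our aim is a large data theorem in the critical space itself. For Schr\"odinger and wave equations it is known in many cases that a bound on the critical Sobolev norm implies scattering; see Kenig and Merle \cite{KM} and, for instance, \cite{KV2,Mu,DR}. To our knowledge, no such result was available for a mass-supercritical equation of KdV type.

We first describe the function spaces. For $N\in2^{\mathbb Z}$ let $u_N=P_Nu$ be the Littlewood-Paley pieces of $u$. For functions on $I\times\R$ put
$$
e(q,r)=\frac1q+\frac{\alpha+1}r-\frac\alpha k,\qquad \|f\|_{N,q,r}=N^{e(q,r)}\|f\|_{L^q_xL^r_t},
$$
$$
\|f\|_{X_N}=N^{s_k}\|f\|_{L^\infty_tL^2_x}+\|f\|_{N,\infty,2}+\|f\|_{N,4,\infty}.
$$
Fix the exponents
\begin{equation}\label{exps}
q_0=\frac{8\alpha+4}{\alpha-1},\qquad \frac2{q_0}+\frac1{r_0}=\frac12,\qquad \frac2{q_0}+\frac k{q_1}=\frac2{r_0}+\frac k{r_1}=1 .
\end{equation}
The resolution norm and the scattering norm are
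$$
\|u\|_{X(I)}=\Big(\sum_N\|u_N\|_{X_N}^2\Big)^{1/2},\qquad
\|u\|_{S(I)}=\Big(\sum_N\|u_N\|_{N,q_1,r_1}^{r_1}\Big)^{1/r_1}.
$$
A \emph{solution} is a function in $C_t\dot H^{s_k}$ that lies in $X(I)$ for compact $I$ and satisfies Duhamel's formula. Such solutions are limits of smooth ones, so they agree with those of \cite{CLS1}. We write $(T_-,T_+)$ for the maximal lifespan and $V(t)$ for the linear group, with symbol $e^{-it\xi|\xi|^\alpha}$.

\begin{theorem}[Scattering under a critical bound]\label{main}
Let $\alpha\in(1,2]$, let $k\ge6$ be even, and let $\mu=1$. Let $u$ be the maximal solution of \eqref{eq} with $u_0\in\dot H^{s_k}(\R)$, and suppose that
$$
A:=\sup_{0\le t<T_+}\|u(t)\|_{\dot H^{s_k}}<\infty .
$$
Then $T_+=\infty$ and $\|u\|_{X([0,\infty))}\le C(A)$. Moreover, there is $u_+\in\dot H^{s_k}$ such that
$$
\lim_{t\to\infty}\|u(t)-V(t)u_+\|_{\dot H^{s_k}}=0 .
$$
The same holds for negative times.
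\end{theorem}

\begin{corollary}[Blow-up alternative]
For these parameters, every solution that blows up in finite time, or is global but does not scatter, satisfies $\limsup_{t\to T_+}\|u(t)\|_{\dot H^{s_k}}=\infty$.
\end{corollary}

The mass and the energy together bound the $\dot H^{s_k}$ norm. Theorem \ref{main} and Proposition \ref{lwp}(d) below therefore give a new proof of the main theorem of \cite{FLPV}, and of that of \cite{CLS2} for $k\ge6$.

\begin{corollary}[Energy space]
For these parameters, every solution with data in $H^{\alpha/2}(\R)$ is global and scatters in $H^{\alpha/2}(\R)$.
\end{corollary}

The central step does not depend on the sign or the parity of the nonlinearity. Define
$$
\Lambda(A)=\sup\Big\{\|u\|_{S(I)}:\ u\text{ is a solution on a compact }I,\ \sup_I\|u(t)\|_{\dot H^{s_k}}\le A\Big\}
$$
and $A_c=\sup\{A:\Lambda(A)<\infty\}$. Theorem \ref{main} amounts to $A_c=\infty$. When the equation is not defocusing it has solitary waves \cite{W}, and $A_c$ is finite.

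\begin{theorem}[Regularity at the threshold]\label{reg}
Let $\alpha\in(1,2]$, $k\ge5$ and $\mu=\pm1$, and suppose that $A_c<\infty$. Then there is a maximal solution $v$ such that:
\begin{enumerate}
\item $\sup_t\|v(t)\|_{\dot H^{s_k}}=A_c$, and $v$ has infinite $S$ norm in both time directions;
\item the orbit of $v$ is precompact in $\dot H^{s_k}$ modulo translations and scalings;
\item $v(t)\in\dot H^{s_k+\alpha/2}$ for every $t$. In particular, $v$ has finite energy.
\end{enumerate}
\end{theorem}

\begin{remark}
We do not prove the a priori bound assumed in Theorem \ref{main}. Unconditional scattering for all data in $\dot H^{s_k}$ remains open, and Theorem \ref{main} reduces it to that bound. We also leave out $k=4$. There the inequality \eqref{inverse} fails, because narrow-band wave packets follow the quintic Schr\"odinger equation (see \cite{KKSV} for $\alpha=2$).
\end{remark}

The proof follows the concentration-compactness scheme of \cite{KM,KV1}, which yields a minimal solution concentrated at a moving point and a moving scale. The difficulty is to give this solution a finite energy. The double Duhamel argument of \cite{KV1,KV2} needs much faster dispersive decay than is available in one dimension.

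Instead we use the fact that all linear waves travel to the right. Fix $a\in\R$. While the solution is concentrated to the right of $a$, the half-line $x<a$ carries small data and receives almost nothing from outside. So the flux of the critical norm through $a$ is bounded, however long this lasts. By reflection, the same is true while the solution is concentrated to the left of $a$. Integrating in $a$, we bound $\int\|u\|^2_{\dot H^{s_k+\alpha/2}}dt$, on a large window, by the length of the path of the concentration point plus the size of the window. This estimate is scale invariant and allows arbitrary oscillations of the scale. A rising sun argument then selects the solution in Theorem \ref{reg}. In the defocusing case we exclude it by a form of Tao's formula that tolerates infinite mass.

One-sided propagation underlies Kato's smoothing effect \cite{Kato} and the regularity theory for compact gKdV solutions of Martel-Merle \cite{MM} and Laurent-Martel \cite{LM}. The counting of time intervals in Section \ref{sflux} is in the spirit of Dodson's long-time Strichartz estimates \cite{D1}. Interaction forms of Tao's formula appear in \cite{D2,FLPV,KK}, and its extension to fractional dispersion in \cite{CLS2}.

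Section \ref{slin} contains the linear and multilinear estimates. In Section \ref{slocal} we develop the local theory and construct the minimal solutions. Section \ref{sflux} proves the flux estimate and Theorem \ref{reg}, and Section \ref{sdef} proves Theorem \ref{main}.

\section{Notations and Linear Estimates}\label{slin}

From now on $k\ge5$, and we abbreviate
$$
p=k+1,\qquad s=s_k,\qquad \beta=\frac\alpha2,\qquad \sigma=1+2s,\qquad \delta=\frac{\alpha-1}{2k}.
$$
We write $\langle x\rangle=(1+x^2)^{1/2}$ and $x_+=\max(x,0)$. The symbol of $P_N$ is even, smooth and supported in $N/2\le|\xi|\le2N$. Implicit constants may depend on $\alpha$ and $k$, and from Section \ref{scomp} on also on $A_c$ and on the compact sets constructed there. All our norms are invariant under translations and dyadic scalings. Recall that $\dot H^s\subset L^{k/\alpha}$.

A pair $(q,r)$ is \emph{admissible} if $2/q+1/r\le1/2$. By the H\"older and Bernstein inequalities, $\|u_N\|_{N,q,r}\lesssim\|u_N\|_{X_N}$ for such pairs. The pairs in \eqref{exps} are admissible, with $2<q_i,r_i<\infty$ and $q_1<r_1$. A computation gives
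\begin{equation}\label{arith}
\frac2{q_1}+\frac1{r_1}=\frac2k,\qquad e(q_1,r_1)=-\delta,\qquad 2e(q_0,r_0)=\sigma+k\delta .
\end{equation}
We record three elementary facts. First, for disjoint time intervals $J\subset I$ and finite $\theta\ge\max(q,r)$, Minkowski's inequality gives
\begin{equation}\label{super}
\sum_J\|f\|^\theta_{L^q_xL^r_t(J)}\le\|f\|^\theta_{L^q_xL^r_t(I)} .
\end{equation}
In particular $\|u\|_{S(I)}^{r_1}$ is superadditive in $I$. Second,
\begin{equation}\label{Lp}
\|u\|_{L^p(I\times\R)}\lesssim\|u\|_{X(I)}\qquad\text{if }|I|\lesssim1 .
\end{equation}
For $N\le1$ this follows from Bernstein's inequality, as $p>k/\alpha$. For $N>1$ it holds because $(p,p)$ is admissible and $e(p,p)>0$. Third, for some $\vartheta>0$,
\begin{equation}\label{inverse}
\|u\|_{S(I)}\lesssim\|u\|_{X(I)}^{1-\vartheta}\Big(\sup_NN^{-\alpha/k}\|u_N\|_{L^\infty(I\times\R)}\Big)^{\vartheta}.
\end{equation}
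Indeed, $r_1>2$, and $(q_1,r_1)$ lies strictly between the admissible pairs $(4q_1/k,4r_1/k)$ and $(\infty,\infty)$.

Forcing terms are measured by
$$
\|F\|_{Y_N}=\inf_{F=F_0+F_1}\sum_{i=0,1}N^{\sigma-e(q_i,r_i)}\|F_i\|_{L^{q_i'}_xL^{r_i'}_t},\qquad \|F\|_Y^2=\sum_N\|P_NF\|_{Y_N}^2 .
$$

\begin{lemma}\label{lin}
Let $\tilde P_N$ be any smooth cutoff to $|\xi|\sim N$. Then
$$
\Big\|V(t-\tau)\tilde P_Nf+\int_\tau^tV(t-t')\partial_x\tilde P_NF(t')\,dt'\Big\|_{X_N}\lesssim N^s\|f\|_{L^2}+\|F\|_{Y_N}.
$$
\end{lemma}

\begin{proof}
The homogeneous part follows from the estimates of Kenig, Ponce and Vega \cite{KPV91a,KPV91b},
$$
\|D^{\alpha/2}V(t)f\|_{L^\infty_xL^2_t}+\|D^{-1/4}V(t)f\|_{L^4_xL^\infty_t}\lesssim\|f\|_{L^2}.
$$
Duality gives the $L^\infty_tL^2_x$ bound for the integral, and the other two bounds when the integral is taken over all times. The Christ-Kiselev lemma for reversed norms \cite{MR,BP} allows one to restrict a bounded operator $L^{\tilde q}_xL^{\tilde r}_t\to L^q_xL^r_t$ to $t'<t$ when $\max(\tilde q,\tilde r)<\min(q,r)$. It applies here because $q_i',r_i'<2$. See also \cite[Section 2]{CLS1}.
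\end{proof}

The next lemma expresses that waves move to the right. For $b\ge0$ and a time interval $J$, set
\begin{equation}\label{bnorm}
\|f\|_{N,b,J}=\sum_{i=0,1}\|\1_{t\in J}\1_{x<b}f\|_{N,q_i,r_i}+N^{s+\beta}\|f(\cdot,0)\|_{L^2(J)} .
\end{equation}
Since $e(\infty,2)=s+\beta$, we have $\|u_N\|_{N,b,J}\lesssim\|u_N\|_{X_N(J)}$.

\begin{lemma}\label{oneside}
Suppose that $(\partial_t+D^\alpha\partial_x)u_N=\partial_xP_NF$ on $J=[\tau,\tau']$. Then
$$
\|u_N\|_{N,b,J}\lesssim\sum_{l\ge0}2^{-10l}\Big(N^s\|\1_{x<b+2^l/N}u_N(\tau)\|_{L^2}+\|\1_{x<b+2^l/N}F\|_{Y_N(J)}\Big).
$$
\end{lemma}

\begin{proof}
Scale to $N=1$ and write $u_1(\tau)=\tilde P_1u_1(\tau)$ in Duhamel's formula. Split $u_1(\tau)$ and $F$ sharply into the regions $x<b+1$ and $b+2^{l-1}\le x<b+2^l$, $l\ge1$. Lemma \ref{lin} handles the first region.

For $z\le0\le t$ and $|\xi|\sim1$, the phase $z\xi-t\xi|\xi|^\alpha$ has derivative of size $\gtrsim|z|+t$. So the kernels of $V(t)\tilde P_1$ and $V(t)\partial_xP_1$ are $O((1+t+|z|)^{-20})$ there. The $l$-th region therefore acts on $x\le b$ through a kernel bounded by $C2^{-10l}\langle t\rangle^{-5}\langle z\rangle^{-5}$. Young's inequality in each variable concludes the proof, since all input exponents are at most $2$ and all output exponents are at least $2$.
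\end{proof}

We turn to products. Let $\mathcal R(N)$ be the set of $\vec N=(N_1,\dots,N_p)$ for which $P_N(\prod_iP_{N_i}f_i)$ can be nonzero. With $N_*=\max_iN_i$, put
$$
\gamma(N,\vec N)=\Big(\frac N{N_*}\Big)^{\sigma+\delta}\prod_{i=1}^p\Big(\frac{N_i}{N_*}\Big)^\delta,\qquad
\kappa(N,N')=\min\Big\{\Big(\frac{N'}N\Big)^\delta,\Big(\frac N{N'}\Big)^{\sigma+\delta}\Big\}.
$$
On $\mathcal R(N)$ we have $N\lesssim N_*$. Summing geometric series gives
\begin{equation}\label{sums}
\sum_{\vec N\in\mathcal R(N)}\gamma(N,\vec N)\lesssim1,\qquad \sum_{\vec N\in\mathcal R(N),\ N_i=N'}\gamma(N,\vec N)\lesssim\kappa(N,N').
\end{equation}

\begin{lemma}\label{multi}
Let $\vec N\in\mathcal R(N)$. For arbitrary functions $f_i$,
$$
\|f_1\cdots f_p\|_{Y_N}\lesssim\gamma(N,\vec N)\prod_i\|f_i\|_{N_i,q^i,r^i}.
$$
Here $(q^i,r^i)=(q_0,r_0)$ for one or two of the highest frequencies, and $(q^i,r^i)=(q_1,r_1)$ for the others.
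\end{lemma}

\begin{proof}
Assume $N_1\ge\dots\ge N_p$. If $N\sim N_1$, put $f_1$ in $L^{q_0}_xL^{r_0}_t$ and the other factors in $L^{q_1}_xL^{r_1}_t$. By \eqref{exps} the product lies in $L^{q_0'}_xL^{r_0'}_t$. Otherwise $N_2\sim N_1$. Then put $f_1,f_2$ in $L^{q_0}_xL^{r_0}_t$ and the others in $L^{q_1}_xL^{r_1}_t$, so that the product lies in $L^{q_1'}_xL^{r_1'}_t$. In both cases \eqref{arith} shows that the powers of the frequencies combine to $\gamma$.
\end{proof}

Summing over $\vec N$, with the highest frequency in $\ell^2$, we obtain
\begin{equation}\label{prod}
\|f_1\cdots f_p\|_Y\lesssim\sum_{i\ne j}\|f_i\|_X\|f_j\|_X\prod_{l\ne i,j}\|f_l\|_S .
\end{equation}
For $\rho\ge0$ let $X^\rho$ and $Y^\rho$ be defined with the additional weight $N^{\rho-s}$. Since $\sigma+\delta+\rho-s>0$, \eqref{prod} also holds with $Y^\rho$ on the left and $\|f_i\|_{X^\rho}$ in place of $\|f_i\|_X$.

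\section{Well-posedness theory and minimal solutions}\label{slocal}

\subsection{Local theory in $\dot H^{s_k}$}

The following proposition is a Littlewood-Paley version of the theory in \cite{CLS1}.

\begin{proposition}\label{lwp}
\begin{enumerate}
\item[(a)] Each $u_0\in\dot H^s$ has a unique maximal solution. If $\|u_0\|_{\dot H^s}$ is small, then $u$ is global and $\|u\|_{X(\R)}\lesssim\|u_0\|_{\dot H^s}$.
\item[(b)] If $\sup_I\|u(t)\|_{\dot H^s}\le A$ and $\|u\|_{S(I)}\le B$ on an interval $I$, then $\|u\|_{X(I)}\le C(A,B)$. Moreover $V(-t)u(t)$ has limits in $\dot H^s$ at the ends of $I$, and $u$ extends past any finite end.
\item[(c)] Let $0\in I$, and let $v$ solve \eqref{eq} with an error $\partial_xF$. Suppose that $\|v\|_{X(I)}\le B$ and that $\varepsilon=\|v(0)-u_0\|_{\dot H^s}+\|F\|_{Y(I)}$ is small in terms of $B$. Then $u$ exists on $I$ and $\|u-v\|_{X(I)}\le C(B)\varepsilon$.
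\item[(d)] Let $\rho\ge0$ and $u_0\in\dot H^s\cap\dot H^\rho$. On any interval $I\ni0$ with $\|u\|_{X(I)}<\infty$, the solution lies in $X^\rho(I)$ and depends continuously on $u_0$ in this norm. The mass is conserved if $\rho=0$, and the energy is conserved if $\rho=\beta$.
\end{enumerate}
\end{proposition}

\begin{proof}
By \eqref{prod} we have $\|u^p\|_Y\lesssim\|u\|_X^2\|u\|_S^{k-1}$ and
$$
\|u^p-v^p\|_Y\lesssim(\|u\|_X+\|v\|_X)^2(\|u\|_S+\|v\|_S)^{k-2}\|u-v\|_X .
$$
Suppose $\|u_0\|_{\dot H^s}\le A$ and $\|V(t)u_0\|_{S(I)}\le\varepsilon$, with $\varepsilon$ small in terms of $A$. By Lemma \ref{lin}, the Duhamel map is a contraction on $\{\|u\|_X\le CA,\ \|u\|_S\le2\varepsilon\}$. The difference estimate on short intervals gives uniqueness. This proves (a).

For (b), use \eqref{super} to split $I$ into $C(A,B)$ intervals with small $S$ norm. On each of them the first estimate and a continuity argument give $\|u\|_X\lesssim A$. Hence $u^p\in Y(I)$, and the limits exist. For (c), split $I$ so that $v$ has small $S$ norm, and apply the difference estimate on each piece.

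For (d), add the condition $\|u\|_{X^\rho}\le C\|u_0\|_{\dot H^\rho}$ to the contraction argument. The weighted form of \eqref{prod} preserves it. On each piece it also gives
$$
\|u-v\|_{X^\rho}\lesssim\|u_0-v_0\|_{\dot H^\rho}+C\|v\|_{X^\rho}\|u-v\|_X .
$$
The conservation laws hold for data in $H^\infty$ and extend by continuity.
\end{proof}

\subsection{Compactness at the threshold}\label{scomp}

By (a), $A_c>0$. For the rest of the paper we assume $A_c<\infty$. By (b) and \eqref{inverse}, there is $c_0>0$ with the following property. If $u$ is a solution with $\sup_I\|u\|_{\dot H^s}\le A_c+1$ and $\|u\|_{S(I)}=1$, then
\begin{equation}\label{conc}
N^{-\alpha/k}|u_N(t,x)|\ge c_0\quad\text{for some }N\in2^{\mathbb Z},\ t\in I,\ x\in\R .
\end{equation}

\begin{lemma}\label{weak}
Let $f^n_1,\dots,f^n_p$ be bounded in $X(I_n)$ and extended by zero outside $I_n$. Suppose that $P_Nf_1^n\to0$ almost everywhere for each $N$.
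\begin{enumerate}
\item[(i)] For each $N$ and each $h\in\bigcap_{i=0,1}L^{q_i}_xL^{r_i}_t$, we have $\iint P_N(f^n_1\cdots f^n_p)\,h\to0$.
\item[(ii)] If $f_2^n=\1_{I_n}U$ for a fixed $U\in X$, then $\|f_1^n\cdots f_p^n\|_Y\to0$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (ii), \eqref{prod} lets us assume that $U$ has finitely many dyadic pieces. In both cases, \eqref{sums} and Lemma \ref{multi} then show that the sums over the frequencies converge absolutely and uniformly in $n$. So we may fix $N$ and $\vec N$.

All exponents are finite. Hence $P_Nh$ in (i), or $U_{N_2}$ in (ii), can be restricted to a compact set up to a small error. On that set $P_{N_1}f_1^n$ is uniformly bounded and tends to zero almost everywhere. Lemma \ref{multi} and dominated convergence finish the proof.
\end{proof}

\begin{proposition}\label{PS}
Let $u_n$ be solutions on compact intervals $I_n\ni0$ such that
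$$
\limsup_n\,\sup_{I_n}\|u_n(t)\|_{\dot H^s}\le A_c,\qquad\|u_n\|_{S(I_n)}\to\infty,\qquad|P_1u_n(0,0)|\ge c_0 .
$$
Then a subsequence of $u_n(0)$ converges in $\dot H^s$.
\end{proposition}

\begin{proof}
We pass to subsequences freely. Let $u_n(0)\rightharpoonup\phi$, so that $\phi\ne0$. Suppose that $u_n(0)-\phi$ stays away from zero in norm. Let $U$ and $R_n$ be the maximal solutions with data $\phi$ and $u_n(0)-\phi$. By the small data theory, there is $c>0$ such that $\|U(t)\|_{\dot H^s},\|R_n(t)\|_{\dot H^s}\ge c$ at all times.

Put $A_1^2=A_c^2-c^2/2$. Both solutions have norm less than $A_1$ at $t=0$ when $n$ is large. Let $I_n'\subset I_n$ be the largest interval containing $0$ on which both exist with norm at most $A_1$. Since $\Lambda(A_1)<\infty$, Proposition \ref{lwp}(b) shows that $I_n'$ is compact, that $R_n$ is bounded in $X(I_n')$, and that $U\in X(\bigcup I_n')$. We may assume that the endpoints of $I_n'$ converge.

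We claim that $\1_{I_n'}P_NR_n\to0$ almost everywhere. Let $J\ni0$ be a compact interval contained in $I_n'$ for large $n$. On $J$, the functions $P_NR_n$ and $\partial_xP_NR_n$ are bounded. By the equation, $\partial_tP_NR_n$ is bounded in $L^\infty_xL^{r_1'}_t$. So $P_NR_n\to P_NR$ locally uniformly, where $R\in X(J)$ by Fatou's lemma and $R(0)=0$. Each term of $R_n^p-R^p$ contains a factor $R_n-R$, so Lemma \ref{weak}(i) lets us pass to the limit in Duhamel's formula. Thus $R$ is a solution, and $R=0$. This proves the claim.

By Lemma \ref{weak}(ii), $(U+R_n)^p-U^p-R_n^p\to0$ in $Y(I_n')$. Proposition \ref{lwp}(c) gives
\begin{equation}\label{dec}
\|u_n-U-R_n\|_{X(I_n')}\to0 .
\end{equation}
Next, let $t_n\in I_n'$. Test Duhamel's formula against a function with compact frequency support away from $0$. Lemma \ref{weak}(i) shows that $V(-t_n)R_n(t_n)\rightharpoonup0$. On the other hand, $V(-t_n)U(t_n)$ is precompact by Proposition \ref{lwp}(b). Hence $\langle U(t),R_n(t)\rangle_{\dot H^s}\to0$ uniformly on $I_n'$, and
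$$
\|U(t)\|_{\dot H^s}^2+\|R_n(t)\|_{\dot H^s}^2\le A_c^2+o(1)\quad\text{on }I_n'.
$$
Each term is therefore at most $A_c^2-c^2+o(1)<A_1^2$. By continuity $I_n'=I_n$, and then \eqref{dec} contradicts $\|u_n\|_{S(I_n)}\to\infty$.
\end{proof}

Let $\A$ be the set of data whose maximal solution satisfies $\sup_t\|u(t)\|_{\dot H^s}\le A_c$ and has infinite $S$ norm in both time directions. It is invariant under the flow, under $x\mapsto-x$, and under the maps
$$
(g_{\lambda,y}f)(x)=\lambda^{-\alpha/k}f\big((x-y)/\lambda\big),\qquad\lambda\in2^{\mathbb Z},\ y\in\R .
$$

\begin{corollary}
The set $\K=\{f\in\A:|P_1f(0)|\ge c_0\}$ is nonempty and compact in $\dot H^s$.
\end{corollary}

\begin{proof}
Take $u_n$ as in Proposition \ref{PS}, with $S$ norms tending to infinity on both sides of $t=0$. Let $u$ be the solution whose datum is the limit of $u_n(0)$. By stability, every compact interval in the lifespan of $u$ lies in $I_n$ for large $n$, so $\|u(t)\|_{\dot H^s}\le A_c$. If $u$ had finite $S$ norm in one direction, Proposition \ref{lwp}(b) and (c) would bound the norms of $u_n$ in that direction. Hence $u(0)\in\K$. This proves compactness.

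By the definition of $A_c$, there are solutions with $\sup_{I_n}\|u_n\|_{\dot H^s}\le A_c+1/n$ and $\|u_n\|_{S(I_n)}\to\infty$. Split $I_n$ into three intervals, so that the middle one has $S$ norm $1$ and the outer ones have norms tending to infinity. Apply \eqref{conc} in the middle interval and normalize $(N,t,x)$ to $(1,0,0)$. The first part of the proof now gives an element of $\K$.
\end{proof}

\subsection{Chains}

A \emph{chain} for a solution $u$ is a finite or infinite sequence $(t_j,\lambda_j,x_j)_{j\ge0}$, with $t_j$ increasing, such that
$$
u(t_j)\in g_j\K\quad\text{and}\quad1\le\|u\|_{S(J_j)}\le2,\qquad\text{where }g_j=g_{\lambda_j,x_j},\quad J_j=[t_j,t_{j+1}].
$$
It is \emph{normalized} if it starts at $(0,1,0)$. The reflection $u(-t,-x)$ turns a finite chain, read backwards, into a chain.

\begin{lemma}\label{chain}
\begin{enumerate}
\item[(i)] Every solution with $u(0)\in\K$ has an infinite normalized chain. Every infinite chain satisfies $t_j\to T_+$.
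\item[(ii)] There is a compact set $\K'\subset\dot H^s\setminus\{0\}$ such that every chain satisfies $u(t)\in g_j\K'$ for $t\in J_j$, and
$$
\|u\|_{X(J_j)}\lesssim1,\quad|J_j|\sim\lambda_j^{\alpha+1},\quad\lambda_{j+1}\sim\lambda_j,\quad|x_{j+1}-x_j|\lesssim\lambda_j .
$$
\item[(iii)] Let $u_n$ have normalized chains that are infinite or whose lengths tend to infinity. Along a subsequence, $u_n$ converges in $X$ on compact subintervals of $[0,T_+(u))$ to a solution $u$, and the chains converge termwise to an infinite chain for $u$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Given $t_j$, choose $t'<t''$ such that $u$ has $S$ norm $1$ on $[t_j,t']$ and on $[t',t'']$. Apply \eqref{conc} on $[t',t'']$ to define $(t_{j+1},\lambda_{j+1},x_{j+1})=(t,1/N,x)$. The $t_j$ cannot accumulate inside the lifespan, by \eqref{super}.

(ii) Let $\K'=\{v(t):v(0)\in\K,\ t\ge0,\ \|v\|_{S([0,t])}\le2\}$. Suppose $v_n(0)\to v(0)$ in $\K$, and choose $\tau$ with $\|v\|_{S([0,\tau])}=3$. By stability $v_n\to v$ in $X([0,\tau])$. This shows that $\K'$ is compact, and that the times $t$ with $1\le\|v\|_{S([0,t])}\le2$ are bounded above and below, uniformly for $v(0)\in\K$. The first three assertions follow by scaling. Finally, $g_{j+1}^{-1}g_j$ maps an element of $\K'$ into $\K$. Its parameters lie in a compact set, because $g_nf_n\rightharpoonup0$ whenever $f_n\in\K'$ and the parameters of $g_n$ leave every compact set.

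(iii) By compactness of $\K$ and by (ii), we may assume that $u_n(0)$ and all the parameters converge. Since $\|u_n\|_{S([0,t_j^n])}\le2j$ and $u$ has infinite forward $S$ norm, stability gives $\lim_nt_j^n<T_+(u)$. The conditions defining a chain pass to the limit.
\end{proof}

\begin{lemma}\label{long}
There is a solution with an infinite chain such that $\lambda_j\le1$ for all $j$ and $\sum_j\lambda_j=\infty$.
\end{lemma}

\begin{proof}
Take any infinite chain. If $\lambda_j$ is bounded, rescale so that $\lambda_j\le1$. Otherwise choose $j_n\to\infty$ with $\lambda_{j_n}=\max_{j\le j_n}\lambda_j$. Reflect the chain up to $j_n$, normalize it, and apply Lemma \ref{chain}(iii). In both cases we get an infinite chain with $\lambda_j\le1$.

Suppose that $\sum\lambda_j<\infty$. Then $\lambda_j\to0$, so $\|u_N(t_j)\|_{L^2}\to0$ for each $N$. By \eqref{Lp} and scaling, $\|u^p\|_{L^1(J_j\times\R)}\lesssim\lambda_j^{3/2+s}$. Duhamel's formula and Bernstein's inequality give
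$$
\|u_N(t_j)\|_{L^2}\lesssim N^{3/2}\varepsilon_j,\qquad\varepsilon_j=\sum_{i\ge j}\lambda_i^{3/2+s}\to0 .
$$
Therefore $\|u(t_j)\|_{L^2}\lesssim\sum_N\min(N^{3/2}\varepsilon_j,N^{-s})\to0$. Conservation of mass forces $u=0$, which is impossible.
\end{proof}

\section{The flux estimate and gain of regularity}\label{sflux}

Consider a finite chain, with intervals $J_j$ and $I=\bigcup_jJ_j$. The critical flux through the point $a$ is
$$
\F(a)=\sum_NN^{2s+\alpha}\int_I|u_N(t,a)|^2\,dt .
$$
The local theory bounds $\F(a)$ by the number of intervals. We show that only the intervals on which $u$ is concentrated near $a$ contribute.

\begin{proposition}\label{flux}
Uniformly in the chain and in $a\in\R$,
$$
\F(a)\lesssim1+\sum_j\Big\langle\frac{x_j-a}{\lambda_j}\Big\rangle^{-\sigma}.
$$
\end{proposition}

\subsection{Proof of Proposition \ref{flux}}

By translation we take $a=0$. It suffices to prove the one-sided bound
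\begin{equation}\label{half}
\F(0)\lesssim1+\sum_j\big\langle(x_j)_+/\lambda_j\big\rangle^{-\sigma}.
\end{equation}
Indeed, by reflection and Lemma \ref{chain}(ii), \eqref{half} also holds with $(-x_j)_+$ in place of $(x_j)_+$. Split the indices into maximal consecutive blocks on which $x_j\ge0$, or on which $x_j<0$, and apply the appropriate bound to each block. A change of sign requires $|x_j|\lesssim\lambda_j$. So the number of blocks is also controlled by the right-hand side in the proposition.

\textbf{Step 1. The counting function.} Let $\eta>0$ be small. Implicit constants below do not depend on $\eta$ unless this is indicated. Let $N$ and $b\ge1/N$ be dyadic. Starting from the left, divide $I$ into $n(N,b)\ge0$ \emph{full} intervals, on which the norm \eqref{bnorm} satisfies $\|u_N\|_{N,b,J}=\eta$, and one last interval with smaller norm. Call this partition $\mathcal P(N,b)$, and put
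$$
d(N,b)=\min\big(\eta,\|u_N\|_{N,b,I}\big),\qquad Z(N,b)=\big(1+n(N,b)\big)\,d(N,b)^2 .
$$
On each interval of the partition the norm is at most $d(N,b)$. Also $d(N,b)=\eta$ whenever $n(N,b)\ge1$.

By \eqref{super} with $\theta=\max(q_0,r_1)$, an interval $I'\subset I$ contains at most $C\eta^{-\theta}\|u_N\|_{X_N(I')}^\theta$ full intervals. Since $u\in X(I)$, it follows that
$$
\Sigma:=\sum_N\sum_{m\ge0}2^{-\sigma m}Z(N,2^m/N)<\infty .
$$
The last term of \eqref{bnorm} gives $\F(0)\le\sum_NZ(N,1/N)\le\Sigma$. We shall bound $\Sigma$.

\textbf{Step 2. The nonlinear term.} Fix $N$ and $b=2^m/N$, and write $n=n(N,b)$. Put $b_l=2^{m+l+1}/N$, so that $b_l\ge b+2^l/N$. We shall use Lemma \ref{oneside} with
$$
F=-\mu\sum_{\vec N\in\mathcal R(N)}u_{N_1}\cdots u_{N_p}.
$$
Fix $l$ and $\vec N$. Let $n_i,d_i,Z_i$ be the quantities of Step 1 for the pair $(N_i,\max(b_l,1/N_i))$. The common refinement of $\mathcal P(N,b)$ and of these $p$ partitions has at most $1+n+\sum n_i$ intervals. Lemma \ref{multi}, applied on each of them, gives
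$$
\sum_{J\in\mathcal P(N,b)}\|\1_{x<b_l}u_{N_1}\cdots u_{N_p}\|_{Y_N(J)}\lesssim\gamma(N,\vec N)\Big(1+n+\sum_in_i\Big)\prod_id_i .
$$
Now $\prod d_i\le\eta^{p-2}\max d_i^2\le\eta^{p-2}\sum Z_i$, and $n_i\eta^p\le\eta^{p-2}Z_i$. So the right-hand side is $\lesssim\gamma(N,\vec N)\,(n\eta^p+\eta^{p-2}\sum Z_i)$. Summing with \eqref{sums}, we obtain
\begin{equation}\label{source}
\sum_{J\in\mathcal P(N,b)}\sum_l2^{-10l}\|\1_{x<b_l}F\|_{Y_N(J)}\lesssim n\eta^p+\eta^{p-2}\,\mathcal T(N,m),
\end{equation}
where
$$
\mathcal T(N,m)=\sum_{l\ge0}2^{-10l}\sum_{N'}\kappa(N,N')\,Z\big(N',\max(b_l,1/N')\big).
$$

\textbf{Step 3. The linear term.} Call an index $j$ \emph{active} for $(N,b)$ if
$$
C_\eta^{-1}\le N\lambda_j\le C_\eta\quad\text{and}\quad x_j\le b+C_\eta\lambda_j ,
$$
and let $\nu(N,b)$ be the number of active indices. We can choose $C_\eta$ so large that
\begin{equation}\label{data}
\sum_l2^{-10l}N^s\|\1_{x<b+2^l/N}u_N(\tau)\|_{L^2}\le\eta^2\quad\text{if $\tau\in J_j$ and $j$ is not active.}
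\end{equation}
To see this, recall that $u(\tau)\in g_j\K'$ with $\K'$ compact. The sum is small if $N\lambda_j$ is very large or very small, and the terms with large $l$ are always small. Only finitely many values of $N\lambda_j$ and $l$ remain. For these, the sets $P_{N\lambda_j}\K'$ are compact in $L^2$, so the terms are small once $(x_j-b)/\lambda_j$ is large.

\textbf{Step 4. A linear inequality.} Let $c_N=N^s\|u_N(t_0)\|_{L^2}$. We claim that
\begin{equation}\label{system}
Z(N,b)\lesssim c_N^2+C'_\eta\,\nu(N,b)+\eta^{p-1}\mathcal T(N,m).
\end{equation}
Suppose first that $n=0$, and write $d=d(N,b)$. Lemma \ref{oneside} on $I$ and \eqref{source} give $d\lesssim c_N+\eta^{p-2}\mathcal T$. Multiplying by $d\le\eta$ gives \eqref{system}.

Suppose now that $n\ge1$. By Step 1, at most $C\eta^{-\theta}\nu$ full intervals have their left endpoint in an active $J_j$. On any other full interval, Lemma \ref{oneside} and \eqref{data} show that the forcing term is $\gtrsim\eta$, provided $\eta$ is small. Hence \eqref{source} gives
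$$
n\eta\lesssim\eta^{1-\theta}\nu+n\eta^p+\eta^{p-2}\mathcal T .
$$
We absorb the term $n\eta^p$ and use $Z\le2n\eta^2$. This proves \eqref{system}.

\textbf{Step 5. Summation.} Multiply \eqref{system} by $2^{-\sigma m}$ and sum over $N$ and $m$. The terms $c_N^2$ contribute $O(A_c^2)$. An index $j$ is active for only $O_\eta(1)$ values of $N$, and then only if $2^m\ge N(x_j-C_\eta\lambda_j)$. So the terms $\nu$ contribute $O_\eta\big(\sum_j\langle(x_j)_+/\lambda_j\rangle^{-\sigma}\big)$.

In $\mathcal T(N,m)$ write $N'=2^iN$. The term that appears is $Z(N',2^{m'}/N')$ with $m'=(m+l+1+i)_+$. Thus
$$
2^{-\sigma m}\le2^{-\sigma m'}2^{\sigma(l+1+i_+)} .
$$
If $m'\ge1$, then $m$ is determined by $m'$, $l$ and $i$. If $m'=0$, we use $\sum_m2^{-\sigma m}\lesssim1$. In both cases, the total coefficient of $Z(N',2^{m'}/N')$ in $\sum_{N,m}2^{-\sigma m}\mathcal T(N,m)$ is
$$
\lesssim2^{-\sigma m'}\sum_{l\ge0}\sum_{i\in\mathbb Z}2^{(\sigma-10)l}\,2^{\sigma i_+}\min\big(2^{\delta i},2^{-(\sigma+\delta)i}\big)\lesssim2^{-\sigma m'} .
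$$
Altogether,
$$
\Sigma\lesssim1+C_\eta''\sum_j\langle(x_j)_+/\lambda_j\rangle^{-\sigma}+\eta^{p-1}\Sigma .
$$
Since $\Sigma$ is finite, we can fix $\eta$ small and absorb the last term. This proves \eqref{half}. \qed

\subsection{Selection of a regular solution}

\begin{proposition}\label{select}
There is a solution $v$ with an infinite normalized chain such that
\begin{equation}\label{mean}
\int_0^{t_n}\|v(t)\|_{\dot H^{s+\beta}}^2\,dt\lesssim\sum_{j<n}\lambda_j\qquad\text{for every }n\ge1 .
\end{equation}
\end{proposition}

\begin{proof}
Take the chain of Lemma \ref{long}. For $R\ge1$ put
$$
F_j^R=\sum_NN^{2s+\alpha}\int_{J_j}\int_{|x-x_j|\le R}|u_N|^2\,dx\,dt .
$$
By Lemma \ref{chain}(ii), the windows $|x-x_j|\le R$ with $j<n$ lie in one interval of length $\lesssim R+\sum_{j<n}\lambda_j$. Integrate Proposition \ref{flux} over this interval. Since $\sigma>1$, we get
$$
\sum_{j<n}F_j^R\le C_1\Big(R+\sum_{j<n}\lambda_j\Big),
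$$
with $C_1$ independent of $R$ and $n$. As $\sum\lambda_j=\infty$, the sequence $\sum_{j<n}(F_j^R-2C_1\lambda_j)$, $n\ge0$, tends to $-\infty$. It therefore attains its maximum at some $n=n_R$, and
$$
\sum_{n_R\le j<n}F_j^R\le2C_1\sum_{n_R\le j<n}\lambda_j\qquad\text{for all }n>n_R .
$$
Normalize the chain that starts at $j=n_R$. Both sides of this inequality scale like a length, so it is preserved. The windows now have radius $R/\lambda_{n_R}\ge R$. Let $R\to\infty$ and apply Lemma \ref{chain}(iii). Fatou's lemma gives \eqref{mean} for the limit.
\end{proof}

\begin{proof}[Proof of Theorem \ref{reg}]
Let $v$ be given by Proposition \ref{select}. Since $v(0)\in\K$, it has infinite $S$ norm in both directions, and $\sup_t\|v(t)\|_{\dot H^s}\le A_c$. Equality holds because $\Lambda(A)<\infty$ for $A<A_c$. Lemma \ref{chain}, applied to $v$ and to its reflection, gives the precompactness. By \eqref{mean}, $v(t)\in\dot H^{s+\beta}$ for some $t$, and then for all $t$ by Proposition \ref{lwp}(d). Finally, Sobolev embedding and interpolation give
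\begin{equation}\label{GN}
\int|v|^{k+2}\lesssim\|v\|_{\dot H^s}^k\|v\|_{\dot H^\beta}^2 .
\end{equation}
Since $s<\beta<s+\beta$, the energy is finite.
\end{proof}

\section{The defocusing case}\label{sdef}

In this section $\mu=1$ and $k\ge6$ is even. The solution $v$ has finite energy, but its mass may be infinite. We therefore need a monotonicity estimate that does not involve the total mass.

\subsection{A monotonicity estimate}

For $R\ge1$ and $y\in\R$ let
$$
w(x)=\Big\langle\frac{x-y}R\Big\rangle^{-3/2},\qquad\psi(x)=\int_{-\infty}^xw,\qquad\langle f,h\rangle_w=\int wfh,
$$
and let $\|\cdot\|_w$ be the corresponding norm. Note that $0\le\psi\lesssim R$, $|D^\alpha w|\lesssim R^{-\alpha}w$, and $1/2<\beta\le1$.

\begin{lemma}\label{comm}
The operators $\C_1=[D^\beta,w]$ and $\C_2=\partial_x[D^\beta,\psi]-\beta wD^\beta$ satisfy
$$
|\langle\C_if,h\rangle|\lesssim R^{-\beta}\|f\|_w\|h\|_w .
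$$
\end{lemma}

\begin{proof}
By scaling we may take $R=1$ and $y=0$. We must show that $w^{-1/2}\C_iw^{-1/2}$ is bounded on $L^2$. With a smooth cutoff, split $|\xi|^\beta=a_0+a_1$, where $a_0$ has compact support and $a_1$ vanishes near $0$.

Let $S^m$ be the class of symbols with $|\partial_x^j\partial_\xi^lb|\lesssim\langle x\rangle^{-3/2}\langle\xi\rangle^{m-l}$. By the standard calculus \cite[Chapter 18]{H}, $[a_1(D),w]$ has a symbol in $S^{\beta-1}$, and $[a_1(D),\psi]+iw\,a_1'(D)$ has a symbol in $S^{\beta-2}$. Also $\xi a_1'-\beta a_1\in C_c^\infty$. So the contributions of $a_1$ to $\C_1$ and $\C_2$ have symbols in $S^{\beta-1}\subset S^0$. Their conjugates by $w^{-1/2}$ on both sides are bounded on $L^2$.

The kernel $k_0$ of $a_0(D)$ satisfies $|k_0^{(j)}(z)|\lesssim\langle z\rangle^{-1-\beta-j}$. So the contributions of $a_0$ to $w^{-1/2}\C_iw^{-1/2}$ have kernels bounded by
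$$
\frac{\langle x-x'\rangle^{-1-\beta}\big(w(x)+w(x')\big)+\langle x-x'\rangle^{-2-\beta}|\psi(x)-\psi(x')|}{w(x)^{1/2}w(x')^{1/2}} .
$$
Where $|x-x'|\le\langle x\rangle/2$, this is $\lesssim\langle x-x'\rangle^{-1-\beta}$, and Young's inequality applies. Elsewhere $\langle x-x'\rangle\gtrsim\varrho:=\langle x\rangle+\langle x'\rangle$, and the kernel is
$$
\lesssim\varrho^{-1/4-\beta}\min(\langle x\rangle,\langle x'\rangle)^{-3/4}+\varrho^{-1/2-\beta}.
$$
This lies in $L^2(\R^2)$ because $\beta>1/2$.
\end{proof}

\begin{proposition}\label{mor}
Let $u$ be a solution on $[0,T]$ with $u(0)\in\dot H^\beta$, $E(u)\le A$ and $\sup_t\|u(t)\|_{\dot H^s}\le A$. For $1\le R\le L$,
$$
\frac1R\int_0^T\!\!\int_{|y|\le L}\Big(\int_{|x-y|\le R}u^{k+2}dx\Big)^2dy\,dt\lesssim_ARL^{2s}+T\Big(R^{s-\beta}+(R/L)^{1/2}\Big).
$$
\end{proposition}

\begin{proof}
By Proposition \ref{lwp}(c) and (d) we may assume that $u(t)\in H^\infty$ and $u\ne0$. Constants may depend on $A$. Put $\zeta=D^\beta u$ and $h=D^\alpha u+u^p$, so that $u_t=-h_x$. Define the following functions of $(t,y)$:
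$$
M=\|u\|_w^2,\qquad G=\|\zeta\|_w^2,\qquad B=\int wu^{p+1},\qquad H=\frac G2+\frac B{p+1},
$$
$$
\mathcal E=\int\psi\Big(\frac{\zeta^2}2+\frac{u^{p+1}}{p+1}\Big),\qquad\Phi=\partial_t\int\psi u^2,\qquad\Psi=\partial_t\mathcal E .
$$
Then $\partial_y\mathcal E=-H$ and $\partial_tM=-\partial_y\Phi$. Conservation of energy gives $H\lesssim1$, $\mathcal E\lesssim R$ and $\int H\,dy\lesssim R$. The embedding $\dot H^s\subset L^{k/\alpha}$ gives $M\lesssim R^{2s}$. Thus
$$
R^{-\beta}M^{1/2}\lesssim\varepsilon:=R^{s-\beta}\le1 .
$$

\textbf{Step 1. The fluxes.} Integrating by parts,
\begin{align*}
\Psi&=\int u_t\big(\psi h+[D^\beta,\psi]\zeta\big)=\frac12\|h\|_w^2+\beta\langle h,D^\alpha u\rangle_w+\langle h,\C_2\zeta\rangle,\\
\Phi&=2\int(\psi u)_xh=(\alpha+1)G+\frac{2p}{p+1}B+2\langle\zeta,\C_2u\rangle .
\end{align*}
In the second line we used $[D^\beta,\psi]\partial_x=\beta wD^\beta+\C_2-\C_1$ and
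$$
\tilde G:=\langle u,D^\alpha u\rangle_w=G+\langle\zeta,\C_1u\rangle .
$$
By Lemma \ref{comm}, the commutator terms in $\Phi$ and $\tilde G$ are $O(\varepsilon G^{1/2})$. With $\ell=1+\alpha/(p+1)$, it follows that
\begin{equation}\label{PhiH}
\Phi H\le\frac{\alpha+1}2\tilde G^2+\ell\,\tilde GB+\frac{2p}{(p+1)^2}B^2+C\varepsilon H .
\end{equation}
Writing $\Gamma=\langle D^\alpha u,u^p\rangle_w$, we also have
\begin{equation}\label{Psi}
\Psi\ge\frac{\alpha+1}2\|D^\alpha u\|_w^2+(1+\beta)\Gamma+\frac12\|u^p\|_w^2-CR^{-\beta}\|h\|_wG^{1/2}.
\end{equation}
Since $p+1$ is even, the function $u\mapsto u^{p+1}$ is convex. The C\'ordoba-C\'ordoba inequality \cite{CC} gives $(p+1)u^pD^\alpha u\ge D^\alpha(u^{p+1})$. (For $\alpha<2$ this follows from the singular integral formula for $D^\alpha$, and for $\alpha=2$ from the chain rule.) Hence $\Gamma\ge-CR^{-\alpha}B$, and so $M\Gamma\ge-C\varepsilon^2H$.

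\textbf{Step 2. Positivity.} Following Tao's argument \cite{Tao}, write
$$
D^\alpha u=\frac{\tilde G}Mu+f_1,\qquad u^p=\frac BMu+f_2,\qquad\langle f_i,u\rangle_w=0 .
$$
Then $M\Gamma=\tilde GB+M\langle f_1,f_2\rangle_w$, with similar identities for the two squares in \eqref{Psi}. Combining \eqref{PhiH} and \eqref{Psi},
\begin{align*}
M\Psi-\Phi H\ge{}&M\Big(\frac{\alpha+1}2\|f_1\|_w^2+\ell\langle f_1,f_2\rangle_w+\frac12\|f_2\|_w^2\Big)+\frac{(p-1)^2}{2(p+1)^2}B^2\\
&+(1+\beta-\ell)M\Gamma-C\varepsilon G^{1/2}M^{1/2}\|h\|_w-C\varepsilon H .
\end{align*}
We have $\ell\le1+\alpha/8$. So $\ell<1+\beta$ and $\ell^2<\alpha+1$, and the quadratic form in $(f_1,f_2)$ is positive definite. Moreover,
$$
M^{1/2}\|h\|_w\le|\tilde G|+B+M^{1/2}(\|f_1\|_w+\|f_2\|_w),\qquad G^{1/2}(|\tilde G|+B)\lesssim H .
$$
Young's inequality now gives
\begin{equation}\label{pos}
M\Psi-\Phi H\ge cB^2-C\varepsilon H .
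\end{equation}

\textbf{Step 3. Integration.} Let $\chi\ge0$ be smooth, equal to $1$ on $[-1,1]$ and supported in $[-2,2]$. Put
$$
\mathcal I(t)=\int\chi(y/L)\,M\mathcal E\,dy .
$$
By the H\"older and Young inequalities and the bound in $L^{k/\alpha}$, we have $\int\chi(y/L)M\,dy\lesssim RL^{2s}$. Thus $0\le\mathcal I\lesssim R^2L^{2s}$. An integration by parts in $y$ gives
$$
\mathcal I'(t)=\int\chi(y/L)\,(M\Psi-\Phi H)\,dy+\frac1L\int\chi'(y/L)\,\Phi\mathcal E\,dy .
$$
Since $|\Phi|\lesssim H^{1/2}$, the Cauchy-Schwarz inequality bounds the last term by $CR(R/L)^{1/2}$. Insert \eqref{pos}, integrate over $[0,T]$, and divide by $R$. The result follows because $B\gtrsim\int_{|x-y|\le R}u^{k+2}$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

Suppose that $A_c<\infty$, and let $v$ and its chain be given by Proposition \ref{select}. The energy of $v$ is finite, positive and conserved. In what follows, constants may depend on it.

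By \eqref{GN}, $\|v(t)\|_{\dot H^\beta}\sim1$ for all $t$. This has two consequences. First, since $v(t_j)\in g_j\K$, Bernstein's inequality gives $c_0\lesssim\lambda_j^{\beta-s}$. So $\lambda_j\gtrsim1$. Second, interpolating $\dot H^\beta$ between $\dot H^s$ and $\dot H^{s+\beta}$ gives $\|v(t)\|_{\dot H^{s+\beta}}\gtrsim1$. Hence \eqref{mean} yields
$$
\sum_{j<n}\lambda_j^{\alpha+1}\sim t_n\lesssim\sum_{j<n}\lambda_j\le n^{\frac\alpha{\alpha+1}}\Big(\sum_{j<n}\lambda_j^{\alpha+1}\Big)^{\frac1{\alpha+1}}.
$$
Together with $\lambda_j\gtrsim1$, this shows that $t_n\sim n$ and $\sum_{j<n}\lambda_j\lesssim n$. Consequently $|x_j|\le C_2n$ for $j<n$, and $\lambda_j\sim1$ for at least half of these indices.

The set $\K'$ is compact in $L^{k/\alpha}$ and does not contain $0$. By H\"older's inequality, there are $c,C_3>0$ such that
$$
\int_{|x-x_j|\le C_3}v^{k+2}\,dx\ge c\qquad\text{for }t\in J_j,
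$$
for each of those indices. Apply Proposition \ref{mor} with $T=t_n$, $L=2C_2n$ and $2C_3\le R\le C_2n$. Keeping only these intervals and the points $|y-x_j|\le R/2$ on the left-hand side, we find
$$
n\lesssim Rn^{2s}+n\Big(R^{s-\beta}+(R/n)^{1/2}\Big),
$$
with a constant independent of $R$ and $n$. Divide by $n$ and let $n\to\infty$. Since $2s<1$, we get $1\lesssim R^{s-\beta}$, which is false for large $R$.

Therefore $A_c=\infty$, that is, $\Lambda(A)<\infty$ for every $A$. If $u$ is as in Theorem \ref{main}, then $\|u\|_{S([0,T_+))}\le\Lambda(A)$. Proposition \ref{lwp}(b) gives $T_+=\infty$, the bound in $X([0,\infty))$, and the existence of $u_+$. The statement for negative times follows by reflection. \qed

\end{document}
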